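\documentclass[12pt]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm,paralist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\UP}{\mathcal{P}}
\newcommand{\rd}{\operatorname{rd}}

\title{Membership in Uncertain Convex Hulls in $o(n^{d-1})$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the probability that a query point lies in the convex hull of uncertain points with $n$ possible locations, in a fixed dimension $d\ge 3$. The best known exact algorithms use $O(n^{d-1})$ arithmetic operations, on numbers that can be $\Theta(n)$ words long. For inputs made of $O(\log n)$-bit numbers, we compute the exact probability with an expected $O(n^{d-1}/\log^{c}n)$ word operations, for every $c<(d-2)^2/(d-1)$. No general position is assumed. For uniform probabilities, and for Tukey depth, the bound holds for every $c<d-2$. We also show that any reduction of the exponent $d-1$ would give polynomial savings for orthogonal vectors, and savings for hyperclique detection that do not depend on the uniformity.
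\end{abstract}

\section{Introduction}

When the presence and the position of each data point are random, the convex hull of the data is random too, and a membership test returns a probability. This \emph{membership probability} is a sum over exponentially many outcomes. Agarwal, Har-Peled, Suri, Y{\i}ld{\i}z and Zhang~\cite{AHSYZ} computed it in $O(n\log n)$ time in the plane, and in $O(n^d)$ time for inputs in general position in $\R^d$. Fink et al.~\cite{FHKS} and Xue et al.~\cite{XLJ} lowered the second bound to $O(n^{d-1})$ in 2016, and we know of no improvement since.

Two questions remain. First, the hyperplanes spanned by the query point and the input number about $n^{d-1}$. Must an algorithm spend a step on each? Second, these bounds charge one step for an operation on a product of $n$ probabilities, so a direct exact implementation takes about $n^d$ machine operations. Is that extra factor necessary? We answer both questions in the negative for inputs of logarithmic precision.

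\paragraph{Uncertainty models.}
We use the models of~\cite{AHSYZ}. In the \emph{multipoint model}, the input $\UP$ consists of independent uncertain points. The $i$th point appears at one of the sites of a finite set $P_i$, with given probabilities, and is absent with the remaining probability. The total number of sites is $n$. In the \emph{unipoint model} each $P_i$ has one site, and the model is \emph{uniform} if all sites have the same probability. We write $\mu(q)$ for the probability that $q$ lies in the convex hull of the sites that appear.

\paragraph{Model of computation.}
We work on a word RAM with $\Theta(\log n)$-bit words, random words, and the usual arithmetic, shift and Boolean instructions. All coordinates are integers of absolute value $n^{O(1)}$. A site $p\in P_i$ has probability $a_p/Q_i$, for integers $a_p\le Q_i\le n^{O(1)}$. Any degeneracy is allowed, including repeated sites. The output is the exact value of $\mu(q)$, as a fraction with denominator $\prod_i Q_i$.

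\paragraph{Our results.}
Fix $d\ge 3$.
\begin{compactenum}[(A)]
\item We compute $\mu(q)$ in the multipoint model (in Section~\ref{sec:mem}) in expected time
\[
 O\bigl(n^{d-1}/\log^{c}n\bigr)\qquad\text{for every constant } c<\frac{(d-2)^2}{d-1}.
\]
The limiting values of $c$ for $d=3,4,5$ are $1/2$, $4/3$ and $9/4$. This beats the earlier algorithms by a factor of $\log^c n$ even if their long arithmetic has unit cost, and by a factor of $n\log^c n$ if it is implemented directly.

\item The main tool (in Section~\ref{sec:leaves}) finds the signs of many determinants without evaluating most of them. After a one-time preprocessing, it identifies the order type of $b=\log^{1-\delta}n$ integer points in time nearly linear in $b$, in any fixed dimension.

\item In the uniform unipoint model we extend the range to $c<d-2$ (in Section~\ref{sec:tukey}). The same bound holds for the Tukey depth of a point, for which traversing an arrangement takes $O(n^{d-1})$ time.

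\item One would like either an $O(n^{d-1-\eps})$-time algorithm or a proof that none exists. We obtain neither, but we give (in Section~\ref{sec:hard}) two reductions that are tight in the exponent. Such an algorithm would solve $(d-1)$-orthogonal vectors polynomially faster than exhaustive search. Even in the uniform model, it would find $k$-cliques in $r$-uniform hypergraphs on $N$ vertices in $O(N^{(1-\eps')k})$ time, for suitable large $k$, with $\eps'>0$ independent of $r$.
\end{compactenum}
Our algorithm needs bounded precision. For arbitrary real inputs, $O(n^{d-1})$ remains the best bound we know.

\paragraph{Related work.}
Fink et al.~\cite{FHKS} handle degenerate inputs, and show that membership in $\R^d$ is equivalent to probabilistic linear separability in $\R^{d-1}$. Xue et al.~\cite{XLJ} prove that their separability algorithm is optimal among those that enumerate witness hyperplanes. Our algorithm is not of this kind.

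Fink et al.\ also give a reduction from $k$-SUM, which suggested that quadratic time is nearly optimal for $d=3$. The 3SUM hypothesis has since been refuted~\cite{AV}, and disproofs of the exponential time hypothesis have been reported; see~\cite{SH}. Fischer~\cite{Fis1} based the hardness of halfplane depth on detecting arithmetic progressions instead. That hypothesis fell in turn to new hyperclique algorithms~\cite{ALPPW,CIMY,Fis2}, whose stated savings depend on the uniformity. Munteanu et al.~\cite{MOP} reduce affine degeneracy testing to halfspace discrepancy, a close relative of Tukey depth, with no loss in the exponent.

Several of our ingredients are borrowed. The recursion uses random sampling~\cite{Cla87} and Chazelle's idea of charging a cutting to the vertices it contains~\cite{Chaz}. Word packing and tables of sign patterns were used to save logarithmic factors for 3SUM and related problems in~\cite{BDP,Chan}. Evaluating a polynomial by table lookups modulo small primes is an idea of Kedlaya and Umans~\cite{KU}. Our sign algorithm draws on Clarkson's sampling of violated constraints~\cite{Cla95}, on the sample-and-infer scheme of Kane et al.~\cite{KLM}, and on the isolation technique of Valiant and Vazirani~\cite{VV}.

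\section{Computing the Membership Probability}
\label{sec:mem}

Throughout, $D=d-1$, $w=\lceil\log_2 n\rceil$, and $n$ is sufficiently large. The notation $\tO$ hides factors $(\log w)^{O(1)}$. An integer is \emph{short} if it has $\tO(w)$ bits. We omit the rounding of size parameters. A product of integers of total length $k$ words can be computed in $k\log^{O(1)}k$ time, and so can an integer from its residues modulo $k$ coprime one-word moduli~\cite[Chapters 8 and 10]{GG}.

\subsection{A recurrence over cells}
\label{sec:rec}

Translate $q$ to the origin. It lies outside the convex hull of an outcome $B$ if and only if the open convex cone
\[
 K=\{v\in\R^d \mid \langle v,p\rangle>0 \text{ for all } p\in B\}
\]
is nonempty. Let $K^\sigma=K\cap\{v_d=\sigma\}$. If $K^0$ is nonempty, then so are $K^{1}$ and $K^{-1}$. If $K^0$ is empty and $K$ is not, then exactly one of them is nonempty. Writing $[\cdot]$ for an indicator, we get
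\[
 [K\ne\emptyset]=[K^{1}\ne\emptyset]+[K^{-1}\ne\emptyset]-[K^{0}\ne\emptyset].
\]
It therefore suffices to compute $\Pr[K^\sigma\neq\emptyset]$ for a fixed $\sigma\in\{1,-1,0\}$.

Each site $p\in P_i$ defines an affine function $h(x)=\langle(x,\sigma),p\rangle$ on $\R^D$. We call $h$ a \emph{constraint}, with \emph{owner} $i$ and weight $a_h=a_p$. A set of constraints is \emph{feasible in} $\Delta\subseteq\R^D$ if they are all positive at some point of $\Delta$. By Cramer's rule, there is an open box $\Delta_0$ of side $n^{O(1)}$ such that every set feasible in $\R^D$ is feasible in $\Delta_0$.

A \emph{cell} is a nonempty bounded set defined by linear equations and strict linear inequalities. A constraint \emph{crosses} a cell $\Delta$ if it takes both positive and negative values there. Otherwise its sign is constant on $\Delta$, because $\Delta$ is relatively open. Let $X(\Delta)$ be the set of constraints that cross $\Delta$, and let $I(\Delta)$ be the set of their owners. Let $c_i(\Delta)$ be $Q_i$ minus the total weight of the constraints of $i$ that are not positive throughout $\Delta$. Define the integer
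\begin{equation}\label{eq:Z}
 Z(\Delta)=\sum_{B}\ \prod_{h\in B}a_h\prod_{\substack{i\in I(\Delta)\\ i\text{ owns nothing in }B}}c_i(\Delta),
\end{equation}
where $B$ ranges over the subsets of $X(\Delta)$ that have distinct owners and are feasible in $\Delta$. By independence,
\begin{equation}\label{eq:prob}
 \Pr[\text{the outcome is feasible in }\Delta]
 =\frac{Z(\Delta)\prod_{i\notin I(\Delta)}c_i(\Delta)}{\prod_i Q_i}.
\end{equation}
Our task is thus to compute $Z(\Delta_0)$. Since $0\le Z(\Delta)\le\prod_{i\in I(\Delta)}Q_i$, the number $Z(\Delta)$ occupies only $O(1+|X(\Delta)|)$ words.

\begin{lemma}\label{lem:rec}
If a cell $\Delta$ is the disjoint union of cells $\Delta_1,\dots,\Delta_t$, then
\[
 Z(\Delta)=\sum_{j=1}^t(-1)^{\dim\Delta-\dim\Delta_j}\,Z(\Delta_j)
 \prod_{i\in I(\Delta)\setminus I(\Delta_j)}c_i(\Delta_j).
\]
\end{lemma}

\begin{proof}
The Euler characteristic is additive over disjoint unions of cells, and equals $(-1)^e$ on a cell of dimension $e$~\cite[Chapter 5]{KR}. Discard the uncertain points outside $I(\Delta)$. For an outcome of the others, let $U$ be the open polyhedron on which all its constraints are positive. The intersection of $U$ with a cell is either empty or a cell of the same dimension. Hence
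\[
 (-1)^{\dim\Delta}[U\cap\Delta\ne\emptyset]=\sum_j(-1)^{\dim\Delta_j}[U\cap\Delta_j\ne\emptyset].
\]
Take expectations and apply~\eqref{eq:prob} to the remaining uncertain points.
\end{proof}

\subsection{The recursion tree}
\label{sec:tree}

We apply Lemma~\ref{lem:rec} along a hierarchy of partitions. We give the construction in full, since we must control both degeneracies and the length of the coordinates. For a cell $\Gamma$, let $\nu(\Gamma)$ be the number of sets of $D$ constraints whose zero sets meet in a single point, which lies in $\Gamma$.

\begin{lemma}\label{lem:split}
Let $\Gamma$ be a cell defined by $g$ conditions with $\beta$-bit coefficients, where $\beta\ge w$. Let $X$ be a set of at most $s$ nonconstant constraints, where $s\ge2$. Let $1\le r\le s$ and $\rho=Cr\log s$, for a large constant $C$. We can partition $\Gamma$ into relatively open simplices, with $O(\beta)$-bit rational vertices, each crossed by at most $s/r$ constraints of $X$. The number of simplices is always $O((g+\rho)^D)$, and its expectation is
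\[
 O\bigl(\nu(\Gamma)(\rho/s)^D+g(g+\rho)^{D-1}\bigr).
\]
The construction takes an expected $s(g+\rho)^{O(1)}$ operations on $O(\beta)$-bit numbers.
\end{lemma}

\begin{proof}
Form a sample $R\subseteq X$ by taking each constraint independently with probability $\min(1,\rho/s)$. The hyperplanes of $R$ cut the closure of $\Gamma$ into a polyhedral complex, which we build by brute force. In each face $F$, mark the average of $\dim F+1$ affinely independent vertices of $F$. This point lies in the relative interior of $F$. The marks along each chain of faces span a relatively open simplex, and those of the simplices that lie in $\Gamma$ partition it. None is crossed by a constraint of $R$.

The subset of $X$ that crosses a simplex is determined by the signs of $X$ at its vertices. So only $O(s^{D(D+1)})$ such subsets exist, over all simplices in $\R^D$. A subset of size more than $s/r$ misses $R$ with probability at most $e^{-\rho/r}$. By a union bound and Markov's inequality, with probability at least $1/2$ the crossing bound holds and $|R|\le4\rho$. We repeat until both hold, which at most doubles the expectations below.

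The number of simplices is at most a constant times the number of maximal chains $F_0\subset\dots\subset F_e$, where $e=\dim\Gamma$. For each $1\le k\le e$, choose a hyperplane that contains $F_{k-1}$ but not $F_k$. Take it from the conditions defining $\Gamma$ if possible, and from $R$ otherwise. The resulting tuple determines the affine hulls of all the $F_k$. Given $F_{k-1}$ and the affine hull of $F_k$, there are at most two choices for $F_k$. So a tuple arises from at most $2^D$ chains, which proves the worst-case bound.

There are $O(g(g+\rho)^{D-1})$ tuples that have $e<D$ or include a defining hyperplane of $\Gamma$. For any other tuple, no defining hyperplane contains $F_0$, since it would have been eligible at some step. Thus $F_0\subseteq\Gamma$, and the expected number of these tuples is $O(\nu(\Gamma)(\rho/s)^D)$.
\end{proof}

Fix a small constant $\delta>0$, and set
\[
 b=w^{1-\delta},\qquad \ell=b^{(D-1)/D}.
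\]
Choose $\alpha\in(0,\delta]$ such that $D/(D-1)$ is an integer power of $1+\alpha$. Define sizes $s_0>s_1>\dots>s_J$ by $s_0=n$, $s_J=\ell$, and $s_{j}=s_{j+1}^{1+\alpha}$ for $1\le j<J$, where $J$ is chosen so that $s_1<n\le s_1^{1+\alpha}$. One of these sizes equals $b$. Put $r_j=s_j/s_{j+1}\le s_j^\delta$, and let $j^*$ be the first index with $s_{j^*}\le2^{\log^3w}$. Then $J=O(\log w)$ and $J-j^*=O(\log\log w)$.

The root of the tree is $\Delta_0$, and a cell of level $j$ is crossed by at most $s_j$ constraints. To split a cell $\Delta$ of level $j<J$, we apply Lemma~\ref{lem:split} with $X=X(\Delta)$, $s=s_j$ and $r=r_j$, in one of two ways.
\begin{compactitem}
\item If $j<j^*$, take $\Gamma=\Delta_0$. The children are the nonempty intersections of the simplices with $\Delta$.
\item If $j\ge j^*$, take $\Gamma=\Delta$. The children are the simplices themselves.
\end{compactitem}
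Down to level $j^*$, a cell has $O(\log w)$ defining conditions with $O(w)$-bit coefficients. Below it, the cells are simplices, and the bit length grows by a constant factor per level for $O(\log\log w)$ levels. So all cells are described by short integers.

\begin{lemma}\label{lem:count}
The expected number of cells of level $j$ is at most $s_j^{\delta}(n/s_j)^D$.
\end{lemma}

\begin{proof}
Write this expectation as $\kappa_j(n/s_j)^D$. A cell of level $j<j^*$ has $O((r_jw)^D)$ children. Hence $\kappa_j\le2^{O(\log^2w)}$ for $j\le j^*$, while $s_j\ge2^{\Omega(\log^3w)}$ on these levels.

For $j\ge j^*$ we have $g=\tO(1)$ and $\rho=\tO(r_j)$. The cells of one level are disjoint, so their values of $\nu$ sum to at most $n^D$. Lemma~\ref{lem:split} then gives
\[
 \kappa_{j+1}\le\lambda(1+\kappa_j/r_j)
\]
for some $\lambda=\tO(1)$ independent of $j$. Now $r_{j^*}=2^{\Omega(\log^3w)}\ge\kappa_{j^*}$, and $r_j\ge\ell^\alpha\ge2\lambda$ for later $j$. By induction, $\kappa_j\le2\lambda\le s_j^\delta$ for all $j>j^*$.
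\end{proof}

With each cell $\Delta$ we store $X(\Delta)$, grouped by owner, and the numbers $c_i(\Delta)$ for $i\in I(\Delta)$. For a child $\Delta'$ and $i\in I(\Delta)$,
\begin{equation}\label{eq:c}
 c_i(\Delta')=c_i(\Delta)+\sum\{a_h \mid h\in X(\Delta)\text{ is owned by $i$ and positive on }\Delta'\}.
\end{equation}
A cell of level $j$ has $s_j^{O(\delta)}$ children, and each term of Lemma~\ref{lem:rec} is a product of total length $O(s_j)$ words. So creating the children and combining their values takes expected time $s_j^{1+O(\delta)}$. Here and below, the constant in $O(\delta)$ depends only on $d$. By Lemma~\ref{lem:count}, all internal cells together take expected time
\begin{equation}\label{eq:internal}
 \sum_{j<J}\frac{n^D}{s_j^{D-1-O(\delta)}}\le\frac{n^D}{\ell^{D-1-O(\delta)}}.
\end{equation}

\paragraph{Handling the leaves.}
Spending $\ell^D$ time on each leaf would bring us back to $n^D$. To match~\eqref{eq:internal} we can afford only about $\ell$ time per leaf, which is the time needed to read it. We achieve this by treating leaves in batches. Call the cells of the level with $s_j=b$ \emph{hubs}. The next lemma is proved in Section~\ref{sec:leaves}.

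\begin{lemma}\label{lem:batch}
After a one-time preprocessing in $O(n)$ time, the values $Z(\Delta)$ of any $b$ or fewer leaves below a common hub can be computed in $\tO(b\ell)$ time.
\end{lemma}

The number of batches is at most the number of hubs plus $1/b$ times the number of leaves. Since $\ell^Db=b^D$, Lemma~\ref{lem:count} bounds its expectation by $2b^\delta n^D/(\ell^Db)$. The leaves therefore take expected time $\tO(b^\delta n^D/\ell^{D-1})$. Finally, $\ell^{D-1}=w^{(1-\delta)(D-1)^2/D}$. Taking $\delta$ small enough, we obtain our main result.

\begin{theorem}\label{thm:main}
Let $d\ge3$ and $c<(d-2)^2/(d-1)$ be constants. Let $\UP$ be a set of uncertain points in $\R^d$ in the multipoint model, with $n$ sites in total, and let $q$ be a point, all given by $O(\log n)$-bit numbers. A Las Vegas algorithm computes $\mu(q)$ exactly in $O(n^{d-1}/\log^cn)$ expected time on the word RAM.
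\end{theorem}

\paragraph{Remark.}
Red and blue points in $\R^{d-1}$ are strictly separable if and only if the origin lies outside the convex hull of the vectors $(p,1)$, for red $p$, and $-(p,1)$, for blue $p$. So the same bound holds for the separability probability in $\R^{d-1}$ studied in~\cite{FHKS,XLJ}.

\section{Evaluating the Leaves}
\label{sec:leaves}

A batch occupies about $b$ words, which is far too much to index a table. Its residues modulo a small prime do fit in a word. This lets us evaluate large polynomials quickly, and we then use such polynomials to learn the combinatorial structure of the batch.

A \emph{key} is a string of $\tO(b)$ bits. It \emph{describes} an object if a fixed algorithm computes the object from the key in $n^{o(1)}$ time. Since $2^{\tO(b)}=n^{o(1)}$, we can run this algorithm on all keys in advance. In this section, running times exclude an $O(n)$-time preprocessing that does not depend on the values of the variables.

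\subsection{Values of polynomials}

\begin{lemma}\label{lem:eval}
Let $1\le m\le b$. Suppose that each key describes a list of $\tO(b)$ integer polynomials in $O(b)$ variables, of degree $O(m)$ and with short coefficients. Given a key and short integer values for the variables, all polynomials of the list can be evaluated exactly in $\tO(bm)$ time.
\end{lemma}

\begin{proof}
The results have $\tO(mw)$ bits. Cut the inputs into signed digits of $\lfloor w/4\rfloor$ bits. Let $t=\tO(b)$ be a power of two that is at least $b$, at least the number of digits, and at least the number of polynomials. Put $f=\lfloor w/(4t)\rfloor\ge w^{\delta/2}$. In advance, choose $G=\tO(m)$ disjoint blocks of $t$ primes, each with exactly $f$ bits. There are more than enough such primes. The product of a block has $\Omega(w)$ bits, so we can choose $G$ to make the product of all the primes exceed twice the absolute value of any result.

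For each block we do the following.
\begin{compactenum}[(i)]
\item For each digit, look up a word that holds its residues modulo the $t$ primes.
\item View these words as the rows of a $t\times t$ matrix of $f$-bit fields, padded with zeros, and transpose it. Each prime now has one word holding the residues of all the digits.
\item For each prime, use the key and this word to look up a word that holds the values of all the polynomials modulo that prime.
\item Transpose again. For each polynomial, look up its value modulo the product of the block.
\end{compactenum}
To transpose, swap the off-diagonal quadrants of every aligned $2^i\times2^i$ submatrix, for $i=1,\dots,\log_2t$. Each value of $i$ costs $O(t)$ shifts and masks, so a block costs $O(t\log t)$ time. At the end, we recover each result from its $G$ residues in $\tO(G)$ time. The total is $\tO(tG)=\tO(bm)$.

Each table is indexed by $w/4+o(w)$ bits, and each entry can be computed in $n^{o(1)}$ time.
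\end{proof}

\subsection{Signs of polynomials}

\begin{lemma}\label{lem:signs}
Let $f_1,\dots,f_H$ be integer polynomials in $O(b)$ variables, known during preprocessing, where $H=w^{O(1)}$. Suppose that their degrees, coefficients and numbers of monomials are bounded by a constant. Given a point $A$ with short integer coordinates, we can compute in $\tO(b)$ time a key that describes the signs of $f_1(A),\dots,f_H(A)$.
\end{lemma}

The plan is to guess floating-point approximations of all the values from a few of them. A weighted sum of squared errors is a single polynomial, so Lemma~\ref{lem:eval} lets us search for wrong guesses without inspecting the right ones.

\begin{proof}
Fix $\beta=\tO(w)$ such that $|f_k(A)|\le2^\beta$ for all admissible $A$ and all $k$. Put
\[
 T=\lceil\log_2H\rceil+1,\qquad \theta_j=(16H)^{j-T-1}\quad(0\le j\le T),\qquad \eta=\theta_0/4.
\]

\emph{Profiles.}
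Let $\mathcal R$ be the set of integers in $[-2^\beta,2^\beta]$ with at most $1+\lceil\log_2(1/\eta)\rceil$ significant bits. It has $2^{O(\log^2w)}$ elements. Let $\rd(y)$ be the element of $\mathcal R$ between $0$ and $y$ that is closest to $y$. For an integer $y$ with $|y|\le2^\beta$, the number $\rd(y)$ has the sign of $y$, and
\begin{equation}\label{eq:round}
 |y-\rd(y)|\le\eta\,|\rd(y)|.
\end{equation}
A \emph{profile} is a vector $(\rd f_k(A'))_{k\le H}$, where $A'$ is any real point with all $|f_k(A')|\le2^\beta$.

The sign vectors attained on $\R^v$ by $S$ polynomials of bounded degree, with $O(\beta)$-bit integer coefficients, number $(2S)^{O(v)}$. They can be listed in $(2S)^{O(v)}\beta^{O(1)}$ time~\cite{BPR}. Apply this to the polynomials $f_k-y$, for $y\in\mathcal R$. It follows that there are $2^{\tO(b)}$ profiles, and that they can be listed in $n^{o(1)}$ time.

Let $z^*$ be the profile of $A$. To \emph{probe} an index $k$ is to compute $z^*_k$ directly, in $\tO(1)$ time. The \emph{current guess} is the lexicographically first profile that agrees with all probes so far. We record the results of all probes and comparisons in a \emph{transcript}, which will be the key.

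The algorithm runs in phases. Let $W$ be the set of indices whose signs are unknown at the start of a phase. The phase determines at least half of these signs, so $T$ phases suffice.

\emph{Starting a phase.}
Choose $\tO(b)$ indices such that any two profiles that agree on them differ on at most $|W|/(2T)$ indices of $W$. This can be done greedily. Each pair of profiles with more differences is separated by a $1/(2T)$ fraction of $W$, so some index separates that fraction of the remaining pairs, and there are $2^{\tO(b)}$ pairs. Probe the chosen indices, and let $\hat z$ be the current guess. We keep $\hat z$ fixed for the whole phase. Put $u_k=\max(1,|\hat z_k|)$ and
\[
 e_k=\lceil4^\beta/u_k^2\rceil\,\bigl(f_k(A)-\hat z_k\bigr)^2 .
\]
To \emph{search} a nonempty set $S$ of indices, repeatedly halve it and keep the half with the larger sum of the $e_k$. When one index is left, probe it.

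\emph{The rounds.}
Set $W_0=W$. Round $j$, for $0\le j<T$, constructs a subset $W_{j+1}\subseteq W_j$. For profiles $z$ and $z'$, define
\begin{align*}
 E_j(z)&=\{k\in W_j : |z_k-\hat z_k|>\theta_ju_k\},\\
 E'_j(z,z')&=\{k\in W_j : |z_k-\hat z_k|>\theta_{j+1}u_k\text{ and }z'_k=\hat z_k\}\subseteq E_j(z).
\end{align*}
Call the pair $(z,z')$ \emph{bad} if $|E'_j(z,z')|>|E_j(z)|/2$. A set $S\subseteq W_j$ \emph{isolates} the pair if $S\cap E_j(z)$ is a single index, and this index lies in $E'_j(z,z')$.

We claim that $\tO(b)$ sets suffice to isolate all bad pairs. Identify the indices with distinct elements of the field of order $2^{T+1}$. For field elements $\xi,\zeta$ and $0\le i\le T+1$, consider the set $S$ of all $k\in W_j$ such that the first $i$ bits of $\xi k+\zeta$ vanish. For random $\xi$ and $\zeta$, the indices enter $S$ pairwise independently, with probability $\pi=2^{-i}$. Given a bad pair, choose $i$ with $1/4<\pi|E_j(z)|\le1/2$. Then $S$ isolates the pair with probability at least
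\[
 |E'_j(z,z')|\cdot\pi\,\bigl(1-\pi|E_j(z)|\bigr)\ge1/16.
\]
So each bad pair is isolated by an $\Omega(1/T)$ fraction of these $H^{O(1)}$ sets, and a greedy choice proves the claim.

In round $j$ we search all the chosen sets. We then let $z'$ be the current guess, and put
\[
 W_{j+1}=\{k\in W_j : z'_k=\hat z_k\}.
\]
After the last round, we declare that $f_k(A)$ has the sign of $\hat z_k$ for every $k\in W_T$.

\emph{Correctness.}
We show that the pair $(z^*,z')$ of round $j$ is not bad. Suppose that it is. Then some searched set $S$ isolates it, say at the index $k^*$. For any $k$, let
\[
 x_k=|f_k(A)-\hat z_k|/u_k,\qquad y_k=|z^*_k-\hat z_k|/u_k .
\]
By~\eqref{eq:round}, $|x_k-y_k|\le\eta(1+y_k)$. For $k\in S\setminus\{k^*\}$ we have $y_k\le\theta_j$, and so $x_k\le2\theta_j$. On the other hand $y_{k^*}>\theta_{j+1}$, and so $x_{k^*}\ge\theta_{j+1}/2=8H\theta_j$. Since $4^\beta x_k^2\le e_k\le2\cdot4^\beta x_k^2$, the term $e_{k^*}$ exceeds the sum of all the other terms of $S$. The search of $S$ therefore probes $k^*$. This gives $z'_{k^*}=z^*_{k^*}\ne\hat z_{k^*}$, which contradicts $k^*\in E'_j(z^*,z')$.

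Now $E_{j+1}(z^*)=E'_j(z^*,z')$, so $|E_{j+1}(z^*)|\le|E_j(z^*)|/2$, and $E_T(z^*)$ is empty. For $k\in W_T$ we thus have $|z^*_k-\hat z_k|<\max(1,|\hat z_k|)$. Both $z^*_k$ and $\hat z_k$ are integers, so they have the same sign, and the declarations are correct. Every guess of the phase agrees with $\hat z$ on the indices probed at its start. Hence each round removes at most $|W|/(2T)$ indices, and $|W_T|\ge|W|/2$.

\emph{Running time.}
There are at most $T^2$ rounds, with $\tO(b)$ probes and comparisons in all. Each result takes $O(\log^2w)$ bits, so the transcript is always a key. The guesses, the greedy choices and the declared signs are computed from the transcript and the list of profiles in $n^{o(1)}$ time, without access to $A$. So they are described by the transcript, and the indices to be probed next can be read from a table.

The searches of one round run in parallel, for at most $T$ steps. Each step needs $\tO(b)$ sums of terms $e_k$. These sums are polynomials in $A$ of bounded degree, with short coefficients, and the current transcript describes them. Lemma~\ref{lem:eval}, with $m=1$, evaluates them all in $\tO(b)$ time.
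\end{proof}

\subsection{Proof of Lemma~\ref{lem:batch}}
\label{sec:batch}

Let $\Delta^+$ be the hub. Write each constraint of $X(\Delta^+)$ as its coefficient vector $h\in\Z^d$. Write each vertex of each leaf of the batch in homogeneous coordinates $y\in\Z^d$, with a positive last coordinate. Let $M$ be the matrix with entries $\langle h,y\rangle$, padded with zero vectors $h$ and $y$ to size $b\times db$. Its minors of order at most $d$ are $w^{O(1)}$ fixed polynomials of constant size in $O(b)$ short integers. Lemma~\ref{lem:signs} gives a key for their signs, without constructing $M$. We append to the key the assignment of columns to leaves and the grouping of rows by owner, using $O(b\log b)$ bits.

Consider a leaf $\Delta$ of the batch. Its points are the positive combinations of its vertices. So the signs of the entries of $M$ show which constraints cross $\Delta$ and which are positive on it. For $B\subseteq X(\Delta)$, let $M_B$ be the submatrix with the rows of $B$ and the columns of $\Delta$, and let $N_B$ be $M_B$ with an identity matrix stacked on top. Then $B$ is feasible in $\Delta$ if and only if $N_B\lambda>0$ has a solution $\lambda$.

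By Gordan's theorem, this fails exactly when the rows of $N_B$ have a nontrivial nonnegative linear dependence. Equivalently, some minimal dependent set of rows has a dependence whose coefficients all have one sign. By Cramer's rule, this is decided by the signs of the minors of $N_B$. Each of these minors is $0$, $1$ or a minor of $M_B$, up to a known sign. Thus the key describes the family of all feasible sets $B$.

Equation~\eqref{eq:c} holds for any descendant of a cell, so it expresses $c_i(\Delta)$ through $c_i(\Delta^+)$ and the weights of $X(\Delta^+)$. Substitute it into~\eqref{eq:Z}. This writes $Z(\Delta)$ as a polynomial in the at most $2b$ variables $a_h$ and $c_i(\Delta^+)$, for $h\in X(\Delta^+)$ and $i\in I(\Delta^+)$. Each monomial contains one variable for each $i\in I(\Delta)$ and occurs once. So the degree is at most $\ell$, the coefficients are $0$ or $1$, and the key describes this polynomial for every leaf of the batch. Lemma~\ref{lem:eval}, with $m=\ell$, evaluates them all in $\tO(b\ell)$ time. \qed

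\section{Uniform Probabilities and Tukey Depth}
\label{sec:tukey}

We made the leaves smaller than the hubs only to share the cost of the final evaluation. This is unnecessary in the uniform unipoint model, where every site has probability $a/Q$. In that case
\[
 Z(\Delta)=\sum_{k}n_k\,a^k(Q-a)^{|X(\Delta)|-k},
\]
where $n_k$ is the number of $k$-subsets of $X(\Delta)$ that are feasible in $\Delta$.

Build the tree of Section~\ref{sec:tree} with $\ell=b$, and treat each leaf as its own hub. The key of Section~\ref{sec:batch} describes the numbers $n_k\le2^b$, so we read them from a table. We then evaluate the sum in $\tO(b)$ time by recursively halving the range of $k$. A leaf costs $\tO(b)$ time in all. By Lemma~\ref{lem:count} and~\eqref{eq:internal}, the expected total is $n^D/b^{D-1-O(\delta)}$.

\begin{theorem}\label{thm:uniform}
In the uniform unipoint model, Theorem~\ref{thm:main} holds for every constant $c<d-2$.
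\end{theorem}

The \emph{Tukey depth} $\tau$ of $q$ is the least number of sites in a closed halfspace with $q$ on its boundary. Its relation to $\mu(q)$ was observed in~\cite{AHSYZ}, and we need only a crude form of it. The point $q$ is outside the convex hull of an outcome exactly when the outcome misses one of these halfspaces, and the halfspaces cut out $O(n^{d-1})$ distinct sets of sites. If every site has probability $1-n^{-d}$, then
\begin{equation}\label{eq:tukey}
 n^{-d\tau}\le1-\mu(q)\le O(n^{d-1})\cdot n^{-d\tau}.
\end{equation}
These intervals are disjoint for different $\tau$, so binary search recovers $\tau$ from $\mu(q)$ in $n^{1+o(1)}$ time.

\begin{corollary}
For constants $d\ge3$ and $c<d-2$, the Tukey depth of a point among $n$ points in $\R^d$, all with $O(\log n)$-bit integer coordinates, can be computed in $O(n^{d-1}/\log^cn)$ expected time.
\end{corollary}

\section{Obstacles to a Smaller Exponent}
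\label{sec:hard}

We now reverse the correspondence of Section~\ref{sec:rec}. The query point is the origin, and a constraint $\langle(x,1),p\rangle>0$ on $\R^D$ stands for the site $p$, scaled to have integer coordinates. A \emph{slab} is a pair of constraints $\langle u,x\rangle>t_1$ and $\langle u,x\rangle<t_2$, with $t_1<t_2$. A point inside the slab violates neither of them, and any other point violates exactly one. We write $p_0=(0,\dots,0,1)$.

\paragraph{Orthogonal vectors.}
In the \emph{$D$-orthogonal vectors} problem, we are given $D$ lists of $N$ vectors in $\{0,1\}^m$, with $m\le N$. We must decide whether one vector can be chosen from each list so that their coordinatewise product is zero.

We form $m+D$ classes of slabs. For $t\le m$, class $t$ contains the slab $|x_i-j|<1/2$ whenever the $j$th vector of the $i$th list is $0$ in coordinate $t$. For $i\le D$, class $m+i$ contains the slabs $|x_i-j|<1/2$ for all $1\le j\le N$. Let $n_t$ be the size of class $t$, and let $\phi_t(x)$ be the number of its slabs that contain $x$. We may assume that $n_t>0$, since otherwise the answer is no.

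Turn class $t$ into one uncertain point, whose $2n_t$ sites each have probability $\xi/n_t$, for a parameter $\xi\le1/2$. Add the site $p_0$ with probability $1$, so that only the case $\sigma=1$ of Section~\ref{sec:rec} contributes. Apply Lemma~\ref{lem:rec} to the partition of a large box into the faces $F$ of the arrangement of the constraints. This gives
\[
 1-\mu(q)=\sum_F(-1)^{D-\dim F}\prod_{t=1}^{m+D}\Bigl(1-\xi+\xi\,\frac{\phi_t(F)}{n_t}\Bigr).
\]
The right side is a polynomial in $\xi$ of degree at most $m+D$. We interpolate it from $m+D+1$ membership computations, at $\xi=1/2,1/3,\dots$, each with $O(Nm)$ sites.

Now evaluate the polynomial at $\xi=1$. The last $D$ factors vanish unless $F$ is the open unit cube centered at a point $(j_1,\dots,j_D)\in\{1,\dots,N\}^D$. Such a cube contributes a positive amount if the corresponding vectors have product zero, and contributes nothing otherwise. This proves the following.

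\begin{theorem}
Let $d\ge3$ and $0<\eps<1$. If $\mu(q)$ can be computed exactly in $O(n^{d-1-\eps})$ time in the multipoint model in $\R^d$, then the $(d-1)$-orthogonal vectors problem can be solved in $N^{d-1-\eps}m^{O(1)}$ time.
\end{theorem}

\paragraph{Hypercliques.}
For the unipoint model we use slabs in many directions. We encode tuples by Chinese remaindering, a device used in other geometric reductions~\cite{Chen}, and we invert a finite Radon transform~\cite{MF}.

\begin{theorem}
Let $d\ge3$, $D=d-1$ and $0<\eps<1$. Suppose that Tukey depth, or $\mu(q)$ in the uniform unipoint model, can be computed exactly in $O(n^{D-\eps})$ time in $\R^d$. Then for every $r\ge2$ and every sufficiently large multiple $k$ of $D$, a $k$-clique in an $r$-uniform hypergraph on $N$ vertices can be detected in $O(N^{(1-\eps/(2D))k})$ time.
\end{theorem}

\begin{proof}
By~\eqref{eq:tukey}, it suffices to consider Tukey depth. Let $k=Ds$, and number the vertices $0,\dots,N-1$. Choose distinct primes $\pi_1,\dots,\pi_s$ in $[N,2^sN]$, and let $L=O(N^s)$ be their product. A \emph{grid point} $x\in\{0,\dots,L-1\}^D$ encodes the $k$ residues $x_i\bmod\pi_j$, and every tuple of residues occurs.

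For an $r$-subset $S\subseteq\{1,\dots,s\}$, say that $x$ \emph{passes} $S$ if its $Dr$ residues with $j\in S$ are distinct vertices that form a clique. A grid point encodes a $k$-clique if and only if it passes every $S$. Passing $S$ depends only on $x$ modulo $M_S=\prod_{j\in S}\pi_j$. Let $M=\max_SM_S=O(N^r)$.

Let $U_S=\{0,\dots,M_S-1\}^D$ and
\[
 \psi_S(t)=\prod_{j\in S}\bigl([t\equiv0\bmod\pi_j]-[t\equiv1\bmod\pi_j]\bigr).
\]
For every $y\in\Z^D$,
\[
 \sum_{u\in U_S}\psi_S(\langle u,y\rangle)=M_S^D\,[y\equiv0\bmod M_S].
\]
Indeed, the sum factors over the primes of $S$. The factor of $\pi_j$ is $\pi_j^D$ if $y\equiv0\pmod{\pi_j}$. Otherwise it is $0$, because $\langle u,y\rangle$ is equidistributed modulo $\pi_j$. Define
\[
 g_{S,u}(t)=M_S^D+\sum_{y\in U_S\text{ passing }S}\psi_S(t-\langle u,y\rangle).
\]
This is an integer between $0$ and $2M^D$, and for each grid point $x$,
\begin{equation}\label{eq:radon}
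 \sum_{u\in U_S}g_{S,u}(\langle u,x\rangle)=M_S^{2D}+M_S^D\,[x\text{ passes }S].
\end{equation}

For every $S$, every $u\in U_S$ and every integer $0\le t\le DML$, take $g_{S,u}(t)$ copies of the slab $|\langle u,x\rangle-t|<1/2$. Any point lies in fewer than $W=1+2\binom srM^{2D}$ of these slabs. Add $W$ copies of the slab $|x_i-t|<1/(2DM)$, for each $i\le D$ and $0\le t<L$.

A point at $\ell_\infty$-distance less than $1/(2DM)$ from a grid point lies in the same slabs as that grid point, and there are at least $DW$ of them. Any other point lies in fewer than $DW$ slabs. By~\eqref{eq:radon}, the largest number $\Lambda$ of slabs with a common point equals $DW+\sum_S(M_S^{2D}+M_S^D)$ if and only if there is a $k$-clique.

Let $n'$ be the number of slabs. Take their $2n'$ sites, together with $n'+1$ copies of $p_0$. The halfspace $\{p\mid\langle v,p\rangle\le0\}$ contains more than $n'$ sites if $v_d\le0$. If $v=(x,1)$, it contains one site for each slab that misses $x$. So the origin has Tukey depth $n'-\Lambda$.

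The instance has $O(M^{2D+1}L)=O(N^{s+r(2D+1)})$ sites and is built within the same time bound. For $s\ge2Dr(2D+1)/\eps$, the assumed algorithm solves it in $O(N^{(D-\eps/2)s})$ time, as claimed.
\end{proof}

\paragraph{Remark.}
We know of no algorithm that achieves either conclusion. Several related hardness hypotheses were refuted in 2026, however, so these reductions are only evidence that $d-1$ is the right exponent.

\end{document}
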